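\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Cone}{\mathbf{C}}
\newcommand{\cur}[1]{[\![#1]\!]}
\newcommand{\res}{\mathbin{\llcorner}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{prob}{Problem}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[The volume growth threshold]
{The volume growth threshold for CAT(0) homology manifolds}
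\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a complete $\CAT(0)$ homology $n$-manifold with
Euclidean volume growth smaller than $\max\{2,n/20\}$
is homeomorphic to $\R^n$.
The previously known bound was $3/2+\delta(n)$.
We also construct non-Euclidean examples of volume growth $25(n-2)$,
which are topological manifolds if $n \ge 5$.
Hence the optimal threshold is of order $n$.
\end{abstract}

\maketitle

\section{Introduction}

A $\CAT(0)$ manifold need not be homeomorphic to a Euclidean space:
Davis--Januszkiewicz \cite{DJ} found counterexamples in all dimensions
$n \ge 5$.
In dimension $4$ there is no such manifold, by
Lytchak--Nagano--Stadler \cite{LNS},
but the cone over a suitably scaled Poincar\'e sphere is a
$\CAT(0)$ homology manifold that is not a manifold.

Nagano \cite{N3} showed that such examples need a definite amount of
volume at infinity.
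Let $\Haus^n$ be the Hausdorff measure, $U_t(p)$ an open ball in a space $X$,
and $\omega_0^n(t)$ the volume of a ball of radius $t$ in $\R^n$.
The \emph{Euclidean volume growth} of $X$ is
\[
\G_0^n(X) := \limsup_{t \to \infty} \frac{\Haus^n(U_t(p))}{\omega_0^n(t)}.
\]
By \cite[Theorem 1.2]{N3}, a purely $n$-dimensional, proper, geodesically
complete $\CAT(0)$ space with $\G_0^n < 3/2$ is homeomorphic to $\R^n$,
and $3/2$ is sharp in this class.
For homology manifolds, \cite[Theorem 1.4]{N3} relaxes the bound to
$3/2+\delta$, where $\delta = \delta(n) > 0$ comes from a compactness argument.
For $n \ge 4$, let $c_n$ be the supremum of all $c$ such that
every complete $\CAT(0)$ homology $n$-manifold with $\G_0^n \le c$
is homeomorphic to $\R^n$.
Nagano \cite[Problem 1.1]{N3} asked for the value of $c_n$.
In this paper we determine $c_n$ up to an absolute constant factor.

\subsection{Main results}

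Our first result is the following:

\begin{thm}\label{thm: main}
Let $n \ge 4$.
If a complete $\CAT(0)$ homology $n$-manifold $X$ satisfies
\[
\G_0^n(X) < \max \left\{ 2, \frac{n}{20} \right\},
\]
then $X$ is homeomorphic to $\R^n$.
\end{thm}

The linear order is optimal, even among topological manifolds:

\begin{thm}\label{thm: example}
For every $n \ge 4$ there exists a complete $\CAT(0)$ homology
$n$-manifold $X$ with $\G_0^n(X) = 25(n-2)$
that is not homeomorphic to $\R^n$.
If $n \ge 5$, then $X$ can be chosen to be a topological manifold.
\end{thm}

Consequently, for all $n \ge 4$,
\[
\max \left\{ 2, \frac{n}{20} \right\} \le c_n \le 25(n-2).
\]

Theorem \ref{thm: main} rests on a volume bound for $\CAT(1)$ spaces.
For an $m$-dimensional space $\Sigma$ we put
$V(\Sigma) := \Haus^m(\Sigma)/\Haus^m(\Sph^m)$.

\begin{thm}\label{thm: free}
Let $\Sigma$ be a compact, connected, orientable $\CAT(1)$ homology
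$m$-manifold with $m \ge 3$. If
\[
V(\Sigma) < \max \left\{ 2, \frac{m+1}{20} \right\},
\]
then $\pi_1(\Sigma)$ is a free group.
In particular, if in addition $H_1(\Sigma;\Z) = 0$,
then $\Sigma$ is simply connected.
\end{thm}

This applies to closed orientable Riemannian manifolds with sectional
curvature $\le 1$ and injectivity radius $\ge \pi$.
Non-trivial free groups do occur, since
$V(\Sph^1 \times \Sph^{m-1})$ is asymptotic to $\sqrt{2\pi m}$.

\subsection{Relations with earlier work}

The bound $3/2+\delta$ in \cite{N3} comes from the volume sphere theorem
for $\CAT(1)$ homology manifolds in \cite{N2}.
Recently Nagano \cite[Theorem 1.7]{N4} extended the same bound to
spaces whose singular set has codimension at least two;
we do not treat that larger class.
Cavallucci--Sambusetti \cite{CS} proved that a proper $\CAT(0)$
homology manifold quasi-isometric to $\R^n$ is homeomorphic to $\R^n$.
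They obtained the same conclusion for proper, geodesically complete
$\CAT(0)$ spaces that are quasi-isometric to $\R^n$ and whose Tits boundary
satisfies $V(\partial_{\T}X) < 2$.
In their setting the quasi-isometry forces $\partial_{\T}X$ to be a
homotopy sphere. In ours, this is what has to be deduced from the volume.

We borrow several ideas.
Lemma \ref{lem: lift} is a version for currents of the minimal separating
sets of Papasoglu \cite{P} and Nabutovsky \cite{Na}.
The use of the square of the Berstein class to detect non-free groups,
and Lemma \ref{lem: class}, follow Dranishnikov--Katz--Rudyak \cite{DKR}.
Proposition \ref{prop: mono} adapts the classical monotonicity formula for
bounded mean curvature.
In $\CAT(0)$ spaces, an estimate like Lemma \ref{lem: cone} and a similar
use of Ekeland's principle appear in Lytchak's account
\cite[Sections 3 and 5]{L} of the sharp filling inequality of OpenAI;
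we do not use that inequality.
The passage from a cone to a manifold in Theorem \ref{thm: example}
is modelled on Ancel--Guilbault \cite{AG}.

\subsection{Outlines of the proofs of the main results}

The Tits boundary and the spaces of directions of $X$ are
$\CAT(1)$ homology spheres with $V \le \G_0^n(X)$.
By \cite{LN2} and \cite{N3}, it suffices to show that they are
simply connected. This reduces Theorem \ref{thm: main} to Theorem \ref{thm: free}.

If $\pi_1(\Sigma)$ is not free, then $\Sigma$ has a non-zero homology class
of codimension two with local coefficients.
We represent it by a cycle whose mass in every ball of radius $\pi/2$ is
bounded by an absolute constant times $\Haus^m(\Sigma)$.
We then replace this cycle by one of mean curvature $O(\log m)$,
keeping such a bound.
The monotonicity formula shows that the new cycle has mass at least a
constant times $\Haus^{m-2}(\Sph^{m-2})$ in some such ball.
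The factor $m$ is gained from the identity
\begin{equation}
\Haus^{m-2}(\Sph^{m-2}) = \frac{m-1}{2\pi} \Haus^m(\Sph^m).
\label{eqn: ratio}
\end{equation}
The same identity governs the examples, which are spun Poincar\'e spheres
made of a fixed $2$-sphere times a unit $(m-2)$-hemisphere.

\subsection{Organization}

Section 2 collects the results we quote.
In Section 3 we construct the cycle of codimension two,
and in Section 4 we prove Theorem \ref{thm: free}.
Section 5 contains the $\CAT(1)$ examples.
Theorems \ref{thm: main} and \ref{thm: example} are proved in Section 6.

\subsection{Problem}

We do not find the exact value of $c_n$, nor the extremal spaces,
and we do not expect our constants to be sharp.

\begin{prob}
Does $c_n/n$ converge as $n \to \infty$? If so, what is the limit?
\end{prob}

\section{Preliminaries}

\subsection{CAT$\boldsymbol{(\kappa)}$ spaces}

We write $B_r(x)$ for a closed ball, $d_x$ for the distance from $x$,
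$\Sigma_xX$ for a space of directions, and $C_0(\Sigma)$ for a Euclidean cone.
We put $\sigma_k := \Haus^k(\Sph^k)$.

The following facts are standard (\cite{AKP}, \cite{BH}).
In a $\CAT(1)$ space, the balls $U_\pi(x)$ are contractible,
local geodesics of length $\le \pi$ are minimizing,
and every closed curve shorter than $2\pi$ lies in a ball of radius $< \pi/2$.
A compact, locally $\CAT(1)$ length space is $\CAT(1)$ if and only if
it has no closed geodesic shorter than $2\pi$.
Products of $\CAT(1)$ spaces are $\CAT(1)$.
By Reshetnyak's theorem, gluing two compact $\CAT(1)$ spaces along isometric
closed $\pi$-convex subsets gives a $\CAT(1)$ space;
the analogous statement holds for proper $\CAT(0)$ spaces and convex subsets.

\subsection{Homology manifolds}

Homology manifolds are taken over $\Z$.
Let $\Sigma$ be a compact $\CAT(1)$ homology $m$-manifold.
It is a geodesically complete, purely $m$-dimensional ANR (\cite{LN2}).
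The measure $\Haus^m(\Sigma)$ is finite, and an open subset of full measure is
locally bi-Lipschitz to $\R^m$ (\cite[Theorem 1.2]{LN1}).
By \cite[Proposition 2.6]{N3}, for all $x \in \Sigma$ we have
\begin{equation}
\Haus^m(U_{\pi/2}(x)) \ge \sigma_m/2.
\label{eqn: ball}
\end{equation}
If $\Sigma$ is oriented, then the cap product with $[\Sigma]$ is an
isomorphism from $H^j(\Sigma;A)$ to $H_{m-j}(\Sigma;A)$ for every local
system $A$ (\cite[Chapter V]{Br}).
We call $\Sigma$ a \emph{$\CAT(1)$ homology $m$-sphere}
if it has the homology of $\Sph^m$.

We quote \cite[Theorem 1.1, Lemma 3.1, Corollary 3.4]{LN2} as follows:

\begin{thm}[\cite{LN2}]\label{thm: LN}
Let $W$ be an open subset of a proper $\CAT(\kappa)$ space $X$.
If $W$ is a homology $n$-manifold, then $\Sigma_xX$ is a $\CAT(1)$ homology
$(n-1)$-sphere for all $x \in W$.
The set $W$ is a topological $n$-manifold if and only if $\Sigma_xX$ is
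homotopy equivalent to $\Sph^{n-1}$ for all $x \in W$.
\end{thm}

The next statement combines
\cite[Propositions 3.4, 3.7, 6.7, and Theorem 4.7]{N3}.

\begin{thm}[\cite{N3}]\label{thm: N}
Let $X$ be a complete $\CAT(0)$ homology $n$-manifold with
$\G_0^n(X) < \infty$.
Then $X$ is proper, $\partial_{\T}X$ is compact,
$C_0(\partial_{\T}X)$ is a homology $n$-manifold, and
\[
V(\Sigma_xX) \le V(\partial_{\T}X) = \G_0^n(X)
\]
for all $x \in X$.
If moreover $X$ is a topological manifold and $\partial_{\T}X$ is simply
connected, then $X$ is homeomorphic to $\R^n$.
\end{thm}

\subsection{Integral currents}

Let $Y$ be a complete, separable, locally $\CAT(1)$ space.
We denote by $\I_k(Y)$ the group of integral $k$-currents of
Ambrosio--Kirchheim \cite{AK}, by $\|T\|$ the mass measure of $T$, and by
$\M(T)$ its mass. The mass is finite, but the support need not be compact.

For $k \ge 1$, every $T \in \I_k(Y)$ is a countable sum of currents
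$\varphi_{i\#}\cur{\nu_i}$, where the $\varphi_i$ are bi-Lipschitz maps on
compact subsets of $\R^k$ with disjoint images, and the multiplicities
$\nu_i$ are integer-valued (\cite[Theorem 4.5]{AK}).
The metric differentials of $\varphi_i$ are Euclidean norms almost everywhere.
Indeed, small quadruples in $Y$ satisfy the $\CAT(0)$ quadrilateral inequality
up to a factor $1+o(1)$, which gives the parallelogram law.
By \cite[Theorem 9.5]{AK}, it follows that $\|T\| = |\nu_i| \, \Haus^k$ on
the image of $\varphi_i$.
We will also use that a countably $k$-rectifiable set of finite
$\Haus^k$-measure has density $1$ almost everywhere (\cite[Theorem 9]{K}).

Let $\rho$ be a $1$-Lipschitz function on $Y$. Its tangential gradient
satisfies $|\nabla^T\rho| \le 1$ almost everywhere for $\|T\|$.
For almost every $r$, both $T \res \{\rho \le r\}$ and the slice
\[
\langle T,\rho,r \rangle :=
\partial (T \res \{\rho \le r\}) - (\partial T) \res \{\rho \le r\}
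\]
are integral. For every Borel function $\chi \ge 0$ we have
\begin{equation}
\int \chi(r) \, \M\langle T,\rho,r \rangle \, dr
\le \int \chi(\rho) \, |\nabla^T\rho| \, d\|T\|.
\label{eqn: coarea}
\end{equation}
This follows from \cite[Theorems 5.6 and 5.7]{AK}, since
$\|T \res d\rho\| \le |\nabla^T\rho| \, \|T\|$ by Hadamard's inequality.
In particular, for almost every $r$,
\begin{equation}
\M\langle T,\rho,r \rangle \le \frac{d}{dr} \|T\|(\{\rho \le r\}).
\label{eqn: slice}
\end{equation}

\section{Cycles of codimension two}

In Sections 3 and 4, we fix a compact, connected, oriented $\CAT(1)$ homology
$m$-manifold $\Sigma$ with $m \ge 3$.
We put $\Gamma := \pi_1(\Sigma)$, and let $I$ be the augmentation ideal of
$\Z\Gamma$. Tensor products are over $\Z$ and carry the diagonal action.

\subsection{Currents on covering spaces}

Let $\Sigma_0 := \Sigma$, let $p \colon \Sigma_1 \to \Sigma$ be the universal
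covering, and let
\[
\Sigma_2 := \{ \, (a,b) \in \Sigma_1 \times \Sigma_1 \mid p(a) = p(b) \, \}
\]
with the projections $p_1, p_2 \colon \Sigma_2 \to \Sigma_1$.
We write $p$ for each of the coverings $\Sigma_q \to \Sigma$.
We equip $\Sigma_q$ with the lifted length metric truncated at $\pi$;
in particular, $d_x \le \pi$ on $\Sigma$.
The coverings are trivial over every ball $U_\pi(x)$.

For a current $T$ on $\Sigma_q$, a Borel set $E \subset \Sigma$,
and $x \in \Sigma$, we put
\[
\mu_T := p_\#\|T\|, \quad
T \res E := T \res p^{-1}(E), \quad
\langle T,x,r \rangle := \langle T, d_x \circ p, r \rangle.
\]
We define chain complexes by
\begin{align*}
\A^0 &:= \I_*(\Sigma), &
\B^1 &:= \I_*(\Sigma_1), &
\A^1 &:= \B^1 \cap \ker p_\#, \\
&&
\B^2 &:= \I_*(\Sigma_2) \cap \ker p_{1\#}, &
\A^2 &:= \B^2 \cap \ker p_{2\#}.
\end{align*}
For almost every $r$, they are preserved by restriction to $B_r(x)$
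and by slicing.
Let $e \colon \B^q \to \A^{q-1}$ be $p_\#$ for $q=1$, and $p_{2\#}$ for $q=2$.

The map $e$ has local right inverses.
Given a ball $B = B_r(x)$ with $r < \pi$, take a continuous section
$s \colon B \to \Sigma_1$.
Put $h := s$ if $q=1$, and $h(a) := (s(p(a)),a)$ if $q=2$.
The map $h$ is injective and uniformly locally isometric,
and it is Lipschitz because the metrics are bounded.
If $T \in \A^{q-1}$ is concentrated over $B$, then
\begin{equation}
h_\#T \in \B^q, \quad e(h_\#T) = T, \quad \mu_{h_\#T} = \mu_T.
\label{eqn: section}
\end{equation}
For $q=2$ we have used here that $p_{1\#}h_\#T = s_\#p_\#T = 0$.

Cutting successively along finitely many spheres of generic radii,
we can split any $T \in \A^{q-1}$ into pieces of this kind, lying over
disjoint sets. Hence there exists $S \in \B^q$ with
\begin{equation}
e(S) = T, \quad \mu_S \le \mu_T.
\label{eqn: admissible}
\end{equation}
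Thus for $q = 1,2$ we obtain exact sequences
\begin{equation}
0 \to \A^q \to \B^q \overset{e}{\to} \A^{q-1} \to 0.
\label{eqn: exact}
\end{equation}
In the same way, $p_{1\#} \colon \I_*(\Sigma_2) \to \I_*(\Sigma_1)$
is surjective.

\subsection{Cones}

Fix $x \in \Sigma$, and put $\rho := d_x \circ p$.
For $y \in p^{-1}(B_{\pi/2}(x))$, let $\gamma_y$ be the unit-speed geodesic
to $y$ from the lift of $x$ in the same sheet.
Put $\Psi(t,y) := \gamma_y(t\rho(y))$ for $t \in [0,1]$.
For $T \in \I_k(\Sigma_q)$ concentrated over $B_{\pi/2}(x)$, we define
\[
\Cone_xT := \Psi_\#(\cur{0,1} \times T).
\]
The operator $\Cone_x$ commutes with the projections.
For $k \ge 1$ it satisfies $\partial\Cone_xT = T - \Cone_x\partial T$
(see \cite[Section 2.3]{W}).
For $r \in (0,\pi/2]$ we put
\[
\tau_k(r) := \int_0^r \left( \frac{\sin t}{\sin r} \right)^{k-1} dt,
\]
and $\tau_k(0) := 0$.

\begin{lem}\label{lem: cone}
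If $k \ge 1$, then
\[
\M(\Cone_xT) \le \int \tau_{k+1}(\rho) \sqrt{1-|\nabla^T\rho|^2} \, d\|T\|.
\]
\end{lem}

\begin{proof}
Let $y,y'$ be nearby points with $\rho = \rho(y) > 0$ and $\rho' = \rho(y') > 0$.
The $\CAT(1)$ comparison and the spherical law of cosines give
\begin{multline*}
\sin^2 \frac{d(\gamma_y(s),\gamma_{y'}(s'))}{2} \\
\le \sin^2 \frac{s-s'}{2}
+ \frac{\sin s \sin s'}{\sin\rho \sin\rho'}
\left( \sin^2 \frac{d(y,y')}{2} - \sin^2 \frac{\rho-\rho'}{2} \right).
\end{multline*}
In particular, $\Psi$ is Lipschitz.
In a chart of $T$ with Euclidean norm $|\cdot|$, the square of the metric
differential of $\Psi$ is therefore bounded almost everywhere by the
quadratic form
\[
(\rho \, dt + t \, d\rho)^2
+ \frac{\sin^2 t\rho}{\sin^2\rho} \left( |\cdot|^2 - d\rho^2 \right).
\]
Relative to $dt^2+|\cdot|^2$, the square root of its determinant is
\[
\rho \left( \frac{\sin t\rho}{\sin\rho} \right)^k \sqrt{1-|\nabla^T\rho|^2}.
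\]
By Hadamard's inequality, this bounds the Jacobian of
$(f_0,\dots,f_k) \circ \Psi$ for all $1$-Lipschitz functions $f_j$.
Integrating over $t \in [0,1]$ and against $\|T\|$ proves the lemma.
\end{proof}

\subsection{Homology}

For compactly supported currents, the following comparison is known
(see \cite{M}). We need it for currents of finite mass.

\begin{lem}\label{lem: homology}
The homology of $\A^q$ is isomorphic to $H_*(\Sigma;I^{\otimes q})$
for $q = 0,1,2$.
These isomorphisms identify the connecting maps of \eqref{eqn: exact}
with those of the coefficient sequences
\begin{equation}
0 \to I^{\otimes q} \to \Z\Gamma \otimes I^{\otimes (q-1)}
\to I^{\otimes (q-1)} \to 0.
\label{eqn: coeff}
\end{equation}
\end{lem}

\begin{proof}
Fix $q$. For an open set $U \subset \Sigma$, let $\I(U)$ be the complex of all
$T \in \I_*(\Sigma_q)$ with $\spt\mu_T \subset U$.
Let $C(U)$ and $L(U)$ be the complexes of singular chains and of Lipschitz
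singular chains in $p^{-1}(U)$.
We claim that the natural maps $C(U) \leftarrow L(U) \to \I(U)$
induce isomorphisms on homology when $U = \Sigma$.

Suppose first that $U$ is a non-empty intersection of balls of radius $\pi/8$.
Then $U$ is convex, and we can cone off from a point $x \in U$ in all sheets
at once.
Hence the three complexes have no homology in positive degrees.
An integral $0$-current is a finite integer combination of points,
so in degree zero each homology group is the free abelian group on $p^{-1}(x)$.

Next, slicing by the distance from $\Sigma - U$ at a small generic level shows
that $\I(U \cup U') = \I(U) + \I(U')$.
Clearly $\I(U \cap U') = \I(U) \cap \I(U')$.
Thus $\I$ has Mayer--Vietoris sequences, and so do $C$ and $L$ by barycentric
subdivision.
The claim follows from the five lemma, by induction on the number of convex
sets in a union.

Chains in $\Sigma_q$ are chains in $\Sigma$ with coefficients in
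$(\Z\Gamma)^{\otimes q}$.
The complexes $\A^1$, $\B^2$, and $\A^2$ are the kernels of the surjections
$p_\#$, $p_{1\#}$, and $e$.
On coefficients, the corresponding kernels are $I$, $\Z\Gamma \otimes I$,
and $I \otimes I$.
Three more applications of the five lemma finish the proof.
\end{proof}

Let $\cur{\Sigma} \in \I_m(\Sigma)$ be the current given by a Lipschitz
fundamental cycle. We claim that
\begin{equation}
\mu_{\cur{\Sigma}} = \Haus^m.
\label{eqn: fundamental}
\end{equation}
Indeed, collapsing the complement of a ball in a bi-Lipschitz chart gives a
Lipschitz map $\Sigma \to \Sph^m$ of degree $\pm 1$.
It sends $\cur{\Sigma}$ to $\pm\cur{\Sph^m}$ by the constancy theorem.
So $\cur{\Sigma}$ has multiplicity $\pm 1$ in this ball,
and such balls cover almost all of $\Sigma$.

\subsection{The obstruction to freeness}

Let $\zeta \in H_{m-2}(\Sigma;I \otimes I)$ be the image of $[\Sigma]$ under the
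two connecting maps of \eqref{eqn: coeff}.
Let $b \in H^1(\Sigma;I)$ be the Berstein class, represented by the derivation
$g \mapsto g-1$.
Up to sign, the connecting maps are given by multiplication with $b$.
Hence $\zeta = \pm (b \cup b) \cap [\Sigma]$.

\begin{lem}[cf.~\cite{DKR}]\label{lem: class}
If $\Gamma$ is not free, then $\zeta \ne 0$, and $\Sigma$ cannot be covered by
three contractible open sets.
\end{lem}

\begin{proof}
Suppose that $\zeta = 0$.
By duality $b \cup b = 0$, so $b$ lifts to
$H^1(\Sigma;\Z\Gamma \otimes I) = H^1(\Gamma;\Z\Gamma \otimes I)$.
Since principal derivations lift, so does the derivation $g \mapsto g-1$ itself.
Derivations correspond to module homomorphisms defined on $I$.
Hence the identity of $I$ factors through the free module $\Z\Gamma \otimes I$,
and $I$ is projective.
The finitely generated group $\Gamma$ then has cohomological dimension at most
one, so it is free by Stallings' theorem \cite{S}.

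Suppose next that $\Sigma = U_1 \cup U_2 \cup U_3$ with $U_i$ open and
contractible.
Then $b$ comes from $H^1(\Sigma,U_i;I)$ for each $i$, so $b \cup b$ comes from
$H^2(\Sigma,U_1 \cup U_2;I \otimes I)$.
The relative cap product shows that $\zeta$ vanishes in
$H_{m-2}(\Sigma,U_3;I \otimes I)$.
Since $m-2 \ge 1$ and $U_3$ is contractible, we obtain $\zeta = 0$.
\end{proof}

\subsection{Lifts with small boundary}

We now represent $\zeta$ efficiently.

\begin{lem}\label{lem: lift}
Let $q \in \{1,2\}$, let $T \in \A^{q-1}$ be a cycle of positive dimension,
and let $\epsilon > 0$.
Then there exists $S \in \B^q$ with $e(S) = T$ such that,
for all $x \in \Sigma$ and almost all $r \in (0,\pi)$,
\[
\mu_{\partial S}(B_r(x)) \le 2 \frac{d}{dr} \mu_T(B_r(x)) + \epsilon.
\]
\end{lem}

\begin{proof}
Among all $S \in \B^q$ satisfying \eqref{eqn: admissible}, choose one for which
$\M(\partial S)$ is within $\epsilon$ of the infimum.
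Put $B := B_r(x)$, and take $h$ as in \eqref{eqn: section}.
For almost every $r$, the current
\[
S' := S \res (\Sigma-B) + h_\#(T \res B)
\]
belongs to $\B^q$ and satisfies \eqref{eqn: admissible}. Its boundary is
\[
\partial S' = (\partial S) \res (\Sigma-B)
- \langle S,x,r \rangle + h_\# \langle T,x,r \rangle.
\]
From $\M(\partial S) \le \M(\partial S') + \epsilon$ we obtain
\[
\mu_{\partial S}(B) \le \M\langle S,x,r \rangle + \M\langle T,x,r \rangle + \epsilon.
\]
By \eqref{eqn: slice} and $\mu_S \le \mu_T$, both slices have mass at most
$\frac{d}{dr}\mu_T(B_r(x))$.
\end{proof}

\begin{prop}\label{prop: cycle}
For every $\epsilon > 0$ there exists a cycle $Z_0 \in \A^2_{m-2}$
representing $\zeta$ such that for all $x \in \Sigma$ we have
\[
\int (\pi-d_x)^2 \, d\mu_{Z_0} \le 8 \Haus^m(\Sigma) + \epsilon.
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{lem: lift} with a small $\epsilon' > 0$ to $\cur{\Sigma}$,
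and let $Y \in \A^1_{m-1}$ be the boundary of the resulting lift.
Apply it again to $Y$, and let $Z_0 \in \A^2_{m-2}$ be the boundary of that lift.
By Lemma \ref{lem: homology}, the cycle $Z_0$ represents $\zeta$.

Let $v(r)$, $y(r)$, $z_0(r)$ be the measures of $B_r(x)$ with respect to
$\Haus^m$, $\mu_Y$, $\mu_{Z_0}$.
By \eqref{eqn: fundamental}, we have $y \le 2v'+\epsilon'$ and
$z_0 \le 2y'+\epsilon'$ almost everywhere on $(0,\pi)$.
Since these functions are non-decreasing,
\begin{align*}
\frac{1}{2} \int (\pi-d_x)^2 \, d\mu_{Z_0}
&= \int_0^\pi \!\! \int_0^r z_0(t) \, dt \, dr
\le 2 \int_0^\pi y(r) \, dr + \pi^2\epsilon' \\
&\le 4\Haus^m(\Sigma) + (2\pi+\pi^2)\epsilon'. \qedhere
\end{align*}
\end{proof}

\section{Volume and the fundamental group}

Let $k \ge 2$ and $\Lambda > 0$.
We call a cycle $Z \in \A^2_k$ \emph{$\Lambda$-minimizing} if
\[
\M(Z) \le \M(Z-\partial C) + \Lambda \M(C)
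\]
for all $C \in \A^2_{k+1}$.
This is a weak way of bounding the mean curvature by $\Lambda$.

\subsection{Monotonicity}

We first record two estimates for $\tau_{k+1}$ on $(0,\pi/2)$.
The inequalities $\sin(r-u) \le \sin r \cos u$ and $\cos u \le e^{-u^2/2}$ give
the first of the following, and $\cos t \ge \cos r$ for $t \le r$ gives the second:
\begin{equation}
\tau_{k+1}(r) \le \sqrt{\frac{\pi}{2k}}, \qquad
\tau_{k+1}(r) \le \frac{\tan r}{k+1} \le \frac{1}{k(\pi/2-r)}.
\label{eqn: tau}
\end{equation}
Integrating the smaller of the two bounds, we obtain
\begin{equation}
\int_0^{\pi/2} \tau_{k+1}(r) \, dr
\le \frac{1}{k} \left( 1 + \log \left( \frac{\pi}{2} \sqrt{\frac{\pi k}{2}} \right) \right)
\le \frac{4+\log k}{2k}.
\label{eqn: tauint}
\end{equation}

The point of the next proposition is that the loss is of order
$\Lambda^2 (\log k)/k$, and not of order $\Lambda$.

\begin{prop}\label{prop: mono}
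Let $Z \in \A^2_k$ be a non-zero $\Lambda$-minimizing cycle, where
$\Lambda\sqrt{\pi/(2k)} \le \sqrt{3}/2$.
Then there exists $x \in \Sigma$ with
\[
\mu_Z(B_{\pi/2}(x)) \ge 2\sigma_k
\exp \left( -\frac{\Lambda^2(4+\log k)}{3k} \right).
\]
\end{prop}

\begin{proof}
Let $v_k(r) := \sigma_{k-1}\int_0^r \sin^{k-1}t \, dt$ be the volume of a ball
of radius $r$ in $\Sph^k$. Note that $v_k'/v_k = 1/\tau_k$.

We first choose $x$.
Take a small ball $B$ with $\mu_Z(B) > 0$.
Over $B$, the current $Z$ is a family $(Z_{ab})_{a,b \in \Gamma}$ of integer
rectifiable currents in $B$ with summable masses.
Express all of them in one countable system of charts with disjoint images.
At almost every point, their multiplicities form an integer matrix with
finitely many non-zero entries.
Since $Z \in \A^2$, all its row sums and column sums vanish.
Such a matrix, if non-zero, has at least four non-zero entries.
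Hence $\mu_Z \ge 4\Haus^k \res E$ for some rectifiable set $E$ of positive,
finite measure. At a point $x$ where $E$ has density $1$, we have
\begin{equation}
\liminf_{r \to 0} \frac{\mu_Z(B_r(x))}{v_k(r)} \ge 4.
\label{eqn: density}
\end{equation}

Put $\rho := d_x \circ p$, $g := |\nabla^Z\rho|$, and $a := \Lambda\tau_{k+1}$.
By \eqref{eqn: tau} we have $a \le \sqrt{3}/2$.
For $r \in (0,\pi/2]$ we define
\[
F(r) := \int_{\{\rho \le r\}} \left( 1 - a(\rho)\sqrt{1-g^2} \right) d\|Z\|.
\]
The function $F$ is positive and non-decreasing, and $F(r) \le \mu_Z(B_r(x))$.
Since $a(r) \to 0$ as $r \to 0$, the bound \eqref{eqn: density} also holds with
$F(r)$ in place of $\mu_Z(B_r(x))$.

For almost every $r$, the cone $C := \Cone_x(Z \res B_r(x))$ lies in
$\A^2_{k+1}$, and
\[
Z - \partial C = Z \res (\Sigma-B_r(x)) + \Cone_x \langle Z,x,r \rangle.
\]
We apply Lemma \ref{lem: cone} to both cones.
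Since $Z$ is $\Lambda$-minimizing, we obtain
\begin{equation}
F(r) \le \tau_k(r) \, \M\langle Z,x,r \rangle.
\label{eqn: F1}
\end{equation}
On the other hand, the Cauchy--Schwarz inequality gives
$g\sqrt{1-a^2} \le 1-a\sqrt{1-g^2}$.
Together with \eqref{eqn: coarea}, this yields
\begin{equation}
\sqrt{1-a(r)^2} \; \M\langle Z,x,r \rangle \le F'(r)
\label{eqn: F2}
\end{equation}
for almost every $r$.

We have $\sqrt{1-a^2} \ge 1-\frac{2}{3}a^2$ and $\tau_{k+1} \le \tau_k$.
Therefore \eqref{eqn: F1} and \eqref{eqn: F2} imply
\[
\frac{F'}{F} \ge \frac{\sqrt{1-a^2}}{\tau_k}
\ge \frac{v_k'}{v_k} - \frac{2}{3}\Lambda^2\tau_{k+1}
\]
almost everywhere.
As $\log F$ is non-decreasing, we may integrate this over $[r,\pi/2]$.
Letting $r \to 0$, and using \eqref{eqn: tauint} and $v_k(\pi/2) = \sigma_k/2$,
we obtain the desired bound for $F(\pi/2)$.
\end{proof}

\subsection{Penalized minimization}

A cycle of least mass in the class of $Z_0$ might concentrate in a single ball.
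We prevent this by charging for the homology between the two cycles.

\begin{prop}\label{prop: penalty}
Let $Z_0 \in \A^2_k$ be a cycle, and let $0 < \lambda < \Lambda$.
Then $Z_0$ is homologous in $\A^2$ to a $\Lambda$-minimizing cycle $Z$ such
that for all $x \in \Sigma$ we have
\[
\mu_Z(B_{\pi/2}(x)) \le
\int \min \left\{ 1, e^{-\lambda(d_x-\pi/2)} \right\} d\mu_{Z_0}.
\]
\end{prop}

\begin{proof}
Put $\epsilon := (\Lambda-\lambda)/2$. For $W \in \A^2_{k+1}$ we define
\[
E(W) := \M(Z_0-\partial W) + (\lambda+\epsilon)\M(W).
\]
The functional $E$ is lower semicontinuous for the metric $\M(W-W')$.
By the closure theorem \cite[Theorem 8.5]{AK}, the set $\{E \le E(0)\}$ is
complete in this metric.
Ekeland's principle \cite{E} provides $W$ in this set with
\begin{equation}
E(W) \le E(W') + \epsilon\M(W-W')
\label{eqn: ekeland}
\end{equation}
for all $W'$ in this set, and hence for all $W' \in \A^2_{k+1}$.
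Put $Z := Z_0-\partial W$.
Taking $W' = W+C$ shows that $Z$ is $\Lambda$-minimizing.

Let $z(r)$, $z_0(r)$, $w(r)$ be the measures of $B_r(x)$ with respect to
$\mu_Z$, $\mu_{Z_0}$, $\mu_W$.
For almost every $r > 0$ we may take $W' = W \res (\Sigma-B_r(x))$. Then
\[
Z_0-\partial W' = Z \res (\Sigma-B_r(x)) + Z_0 \res B_r(x)
+ \langle W,x,r \rangle.
\]
From \eqref{eqn: ekeland} and \eqref{eqn: slice} we obtain
\[
z(r) \le z_0(r) + w'(r) - \lambda w(r).
\]
We multiply by $\lambda e^{-\lambda(r-\pi/2)}$ and integrate over $(\pi/2,\infty)$.
The left side is at least $z(\pi/2)$.
Since $w$ is bounded and non-decreasing, the terms containing $w$ contribute
at most $-\lambda w(\pi/2) \le 0$.
By Fubini's theorem, the term containing $z_0$ gives the integral in the
statement.
\end{proof}

\subsection{Proof of Theorem \ref{thm: free}}

Assume that $\Gamma$ is not free.
Put $V := V(\Sigma)$, $n := m+1$, and $k := m-2 = n-3$.
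We have to show that $V \ge \max\{2,n/20\}$.

Take a maximal $\pi$-separated subset $\{x_1,\dots,x_N\}$ of $\Sigma$.
The contractible balls $U_\pi(x_i)$ cover $\Sigma$, so $N \ge 4$ by
Lemma \ref{lem: class}.
The balls $U_{\pi/2}(x_i)$ are disjoint, so $V \ge 2$ by \eqref{eqn: ball}.
This settles the case $n \le 40$.

Let $n \ge 41$, and suppose that $V \le n/20$.
Let $\epsilon > 0$ be small, and take $Z_0$ as in Proposition \ref{prop: cycle}.
Put $u_x := \frac{2}{\pi}(\pi-d_x)$. Then
\[
L := \sup_{x \in \Sigma} \int u_x^2 \, d\mu_{Z_0}
\le \frac{32}{\pi^2} V\sigma_m + \epsilon.
\]
Since $u_x \ge 1$ on $B_{\pi/2}(x)$, Fubini's theorem and \eqref{eqn: ball} give
\[
\frac{\sigma_m}{2} \M(Z_0)
\le \int_\Sigma \mu_{Z_0}(B_{\pi/2}(x)) \, d\Haus^m(x) \le LV\sigma_m,
\]
so that $\M(Z_0) \le 2VL$.

Put $\beta := \log n > 2$ and $\lambda := 2\beta/\pi$.
For $s \in [0,\beta]$ we have $e^s \le 2 + s^2e^\beta/\beta^2$.
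Indeed, $e^s/s^2$ is increasing for $s \ge 2$; and for $s \le 2$ we have
$e^s \le 2+\frac{3}{2}s^2$, where $\frac{3}{2} < e^2/4 \le e^\beta/\beta^2$.
Taking $s = \beta u_x$ at the points where $u_x \le 1$, we see that
\[
\min \left\{ 1, e^{-\lambda(d_x-\pi/2)} \right\} \le u_x^2 + \frac{2}{n}
\]
on all of $\Sigma$.
By Proposition \ref{prop: penalty} with $\Lambda := \lambda+\epsilon$,
the class $\zeta$ contains a $\Lambda$-minimizing cycle $Z$ with
\begin{equation}
\mu_Z(B_{\pi/2}(x)) \le L + \frac{2}{n}\M(Z_0)
\le L \left( 1+\frac{4V}{n} \right) \le \frac{6}{5}L
\label{eqn: upper}
\end{equation}
for all $x \in \Sigma$.
By Lemma \ref{lem: class}, we have $Z \ne 0$.

The two quantities
\[
\lambda\sqrt{\frac{\pi}{2k}} = \log n \, \sqrt{\frac{2}{\pi(n-3)}}, \qquad
\frac{\lambda^2(4+\log k)}{3k} = \frac{4(\log n)^2(4+\log(n-3))}{3\pi^2(n-3)}
\]
are decreasing for $n \ge 41$.
At $n = 41$ they are smaller than $0.49$ and $0.38$, respectively,
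and $e^{-0.38} > 2/3$.
So for small $\epsilon$, Proposition \ref{prop: mono} gives a point $x$ with
$\mu_Z(B_{\pi/2}(x)) \ge \frac{4}{3}\sigma_{m-2}$.
We compare this with \eqref{eqn: upper}, let $\epsilon \to 0$,
and use \eqref{eqn: ratio}. We obtain
\[
\frac{6}{5} \cdot \frac{32}{\pi^2} V \ge \frac{4}{3} \cdot \frac{n-2}{2\pi}.
\]
Hence
\[
V \ge \frac{5\pi}{288}(n-2) \ge \frac{5\pi}{288} \cdot \frac{39}{41} \, n
> 0.051 \, n,
\]
a contradiction.

The last assertion holds because a free group with trivial abelianization
is trivial.
\qed

\section{Homology spheres of small volume}

\subsection{A spine of the Poincar\'e sphere}

The Poincar\'e homology sphere $P$ is obtained from a regular dodecahedron by
identifying opposite faces with a twist of $\pi/5$.
The image $K$ of the boundary is an acyclic $2$-complex with
$\pi_1(K) = \pi_1(P) \ne 1$.
Its six pentagons are embedded, each edge lies in three of them,
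and the link of each vertex is the complete graph on four vertices.

By central projection, we identify the boundary of the dodecahedron with the
round $2$-sphere $S$ of radius $5$.
The faces become regular spherical pentagons with angles $2\pi/3$ and side
length $5\ell$, where $\cos\ell = \sqrt{5}/3$.
We give $K$ the quotient length metric, and denote the quotient map by
$\phi \colon S \to K$.

\begin{lem}\label{lem: spine}
The space $K$ is $\CAT(1)$, and $\phi$ is locally an isometric embedding.
\end{lem}

\begin{proof}
The link of a vertex has edges of length $2\pi/3$, so its girth is $2\pi$.
Hence $K$ is locally $\CAT(1/25)$.
The link of a vertex of $S$ is mapped onto a triangle in this graph.
The link of an interior point of an edge of $S$ is mapped onto two of three
arcs of length $\pi$ with common endpoints.
Both maps preserve distances, which proves the second assertion.

It remains to bound the length of a closed geodesic $\gamma$ in $K$.
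For this we rescale the metric by $1/5$.
The curve $\gamma$ cannot lie in the interior of a face.
So it meets an edge, and passes within $\ell/2$ of some vertex $v$.
In each pentagon, the sides not containing $v$ are at distance at least $\ell$
from $v$.
Hence $U_\ell(v)$ is a ball around the apex of the spherical cone over the link.
As long as $\gamma$ stays in this ball, $\cos d_v(\gamma(t))$ has the form
$A\cos(t-t_0)$, and on the arc under consideration $A \ge \cos(\ell/2)$.
It follows that $\gamma$ leaves the ball, and that this arc has length at least
\[
2\arccos \frac{\cos\ell}{\cos(\ell/2)} > 2\arccos\frac{4}{5} > 1.28.
\]
In the original metric, $\gamma$ is therefore longer than $6.4 > 2\pi$.
\end{proof}

\subsection{Spinning}

Let $m \ge 3$, and let $H$ be a closed hemisphere in $\Sph^{m-2}$.
We attach $S \times H$ to $K \times \partial H$ along the map
$\phi \times \mathrm{id}$ on $S \times \partial H$, and obtain a length space
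\[
\Sigma^m := (K \times \partial H) \cup (S \times H).
\]
The first coordinates define a $1$-Lipschitz map $f \colon \Sigma^m \to K$.
It has sections $K \to K \times \{u\}$ for $u \in \partial H$.

\begin{prop}\label{prop: spun}
The space $\Sigma^m$ is a closed topological manifold and a $\CAT(1)$ homology
$m$-sphere. It is not simply connected, and $V(\Sigma^m) = 25(m-1)$.
\end{prop}

\begin{proof}
The mapping cylinder $N$ of $\phi$ is the complement of an open ball in $P$.
Removing a disc $D^{m-2}$ around the pole of $H$ leaves a collar of $\partial H$.
Hence
\[
\Sigma^m \cong (N \times \partial D^{m-2}) \cup (\partial N \times D^{m-2})
= \partial(N \times D^{m-2}).
\]
As the boundary of a compact acyclic manifold, $\Sigma^m$ is a homology sphere.
It retracts onto a copy of $K$, so it is not simply connected.
Its volume is $100\pi \cdot \sigma_{m-2}/2$, which equals $25(m-1)\sigma_m$
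by \eqref{eqn: ratio}.

Let $B$ be a closed ball in $K$ of radius $< \pi/2$.
By Lemma \ref{lem: spine}, the compact set $\phi^{-1}(B)$ is locally convex,
so it has finitely many components $C_j$.
A shortest path in $C_j$ is a local geodesic in $S$, and is mapped to a local
geodesic in $B$.
The latter is shorter than $\pi$, because $B$ has diameter $< \pi$;
hence it is minimizing.
Thus $\phi$ maps $C_j$, with its length metric, isometrically onto a convex
subset of $B$.

Now $f^{-1}(B)$ arises from $B \times \partial H$ by attaching the spaces
$C_j \times H$, one at a time, along the closed $\pi$-convex subsets
$C_j \times \partial H$.
By Reshetnyak's theorem the glued space is $\CAT(1)$.
Over the interior of $B$, its metric agrees locally with that of $\Sigma^m$.
So $\Sigma^m$ is locally $\CAT(1)$.

If $\gamma$ were a closed geodesic in $\Sigma^m$ shorter than $2\pi$, then
$f \circ \gamma$ would lie in the interior of some such ball $B$.
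Then $\gamma$ would be a closed geodesic in the $\CAT(1)$ space $f^{-1}(B)$,
which is impossible. Therefore $\Sigma^m$ is $\CAT(1)$.
\end{proof}

\section{Asymptotic topological regularity}

\subsection{Proof of Theorem \ref{thm: main}}

By Theorems \ref{thm: LN} and \ref{thm: N}, every $\Sigma_xX$ is a $\CAT(1)$
homology $(n-1)$-sphere.
The same holds for $\partial_{\T}X$, because after truncating its metric at
$\pi$ it is the space of directions at the vertex of $C_0(\partial_{\T}X)$.
All these spaces are connected and orientable, and they satisfy
$V \le \G_0^n(X) < \max\{2,n/20\}$.
By Theorem \ref{thm: free} they are simply connected.
Being ANRs, they are homotopy equivalent to $\Sph^{n-1}$ by the theorems of
Hurewicz and Whitehead.
So $X$ is a topological manifold by Theorem \ref{thm: LN},
and it is homeomorphic to $\R^n$ by Theorem \ref{thm: N}.
\qed

\subsection{Proof of Theorem \ref{thm: example}}

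Put $m := n-1$.
By Proposition \ref{prop: spun}, the cone $C_0(\Sigma^m)$ is a complete
$\CAT(0)$ homology $n$-manifold with $\G_0^n = V(\Sigma^m) = 25(n-2)$.
By Theorem \ref{thm: LN} it is not a topological manifold.
This proves the first assertion.

Let $n \ge 5$.
A reflection of $H$ fixing its pole induces an isometric involution of $\Sigma^m$.
Its fixed point set $F$ is homeomorphic to $\Sigma^{m-1}$, and divides
$\Sigma^m$ into two isometric manifolds $Q$, $Q'$ with boundary $F$.
Since geodesics shorter than $\pi$ are unique, $F$, $Q$, and $Q'$ are
$\pi$-convex.

Let $H'$ be the half of $H$ corresponding to $Q$.
Contracting $H'$ along geodesics to the center of the hemisphere
$H' \cap \partial H$ shows that $f|Q$ is a homotopy equivalence onto $K$.
Thus $Q$ is acyclic.
As $f|F$ has a section, the map $\pi_1(F) \to \pi_1(Q)$ is surjective.

We cut $C_0(\Sigma^m)$ along $C_0(F)$ and insert a strip:
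\[
X := C_0(Q) \cup (C_0(F) \times [0,1]) \cup C_0(Q').
\]
By Reshetnyak's theorem, $X$ is a proper $\CAT(0)$ space.
The strip contributes $O(t^{n-1})$ to the volume of a ball of radius $t$,
so $\G_0^n(X) = 25(n-2)$.
Let $J$ be the segment $\{0\} \times [0,1]$ formed by the cone vertices.
Then $X-J$ is homeomorphic to $\Sigma^m \times (0,\infty)$,
where the second coordinate is the distance from $J$.
Hence every compact set misses some loop that is not contractible in $X-J$.
Thus $X$ is not homeomorphic to $\R^n$.

It remains to see that $X$ is a manifold.
This is clear away from $J$.
At an interior point of $J$, the space of directions is the suspension of $F$.
At an endpoint, it is the union of a copy of $Q$ and the cone over $F$.
Both spaces have the homology of $\Sph^m$, because $F$ is a homology
$(m-1)$-sphere and $Q$ is acyclic.
Both are simply connected by van Kampen's theorem.
So they are homotopy equivalent to $\Sph^m$, and Theorem \ref{thm: LN}
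completes the proof.
\qed

\begin{rem}
The two proofs show that $c_n$ equals the infimum of $V(\Sigma)$ over all
$\CAT(1)$ homology $(n-1)$-spheres $\Sigma$ that are not simply connected.
For instance, $P$ with constant curvature $1/100$ has injectivity radius $\pi$
and $V(P) = 1000/120$. Hence $2 \le c_4 \le 25/3$.
\end{rem}

\begin{rem}
The homeomorphism in Theorem \ref{thm: main} cannot in general be
bi-Lipschitz.
With the above metric on $P$, the space $C_0(P) \times \R^{n-4}$ has
$\G_0^n = 25/3$, so it satisfies the hypothesis for $n \ge 167$.
Its closed subset $\{0\} \times \R^{n-4}$ has Hausdorff codimension four, and the
complement is not simply connected.
This cannot happen in $\R^n$; the argument is that of
Siebenmann--Sullivan \cite{SS}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AKP}
S. Alexander, V. Kapovitch, and A. Petrunin,
\emph{Alexandrov Geometry: Foundations},
Grad. Stud. Math. 236, Amer. Math. Soc., 2024.

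\bibitem{AK}
L. Ambrosio and B. Kirchheim,
\emph{Currents in metric spaces},
Acta Math. 185 (2000), 1--80.

\bibitem{AG}
F. D. Ancel and C. R. Guilbault,
\emph{Interiors of compact contractible $n$-manifolds are hyperbolic $(n \ge 5)$},
J. Differential Geom. 45 (1997), 1--32.

\bibitem{Br}
G. E. Bredon,
\emph{Sheaf Theory}, 2nd ed., Springer, 1997.

\bibitem{BH}
M. R. Bridson and A. Haefliger,
\emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem{CS}
N. Cavallucci and A. Sambusetti,
\emph{$\CAT(0)$ spaces quasi-isometric to Euclidean spaces},
arXiv:2603.23768.

\bibitem{DJ}
M. W. Davis and T. Januszkiewicz,
\emph{Hyperbolization of polyhedra},
J. Differential Geom. 34 (1991), 347--388.

\bibitem{DKR}
A. N. Dranishnikov, M. G. Katz, and Yu. B. Rudyak,
\emph{Small values of the Lusternik--Schnirelmann category for manifolds},
Geom. Topol. 12 (2008), 1711--1727.

\bibitem{E}
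I. Ekeland,
\emph{On the variational principle},
J. Math. Anal. Appl. 47 (1974), 324--353.

\bibitem{K}
B. Kirchheim,
\emph{Rectifiable metric spaces: local structure and regularity of the
Hausdorff measure},
Proc. Amer. Math. Soc. 121 (1994), 113--123.

\bibitem{L}
A. Lytchak,
\emph{Euclidean filling inequalities in $\CAT(0)$ spaces},
arXiv:2611.13159.

\bibitem{LN1}
A. Lytchak and K. Nagano,
\emph{Geodesically complete spaces with an upper curvature bound},
Geom. Funct. Anal. 29 (2019), 295--342.

\bibitem{LN2}
A. Lytchak and K. Nagano,
\emph{Topological regularity of spaces with an upper curvature bound},
J. Eur. Math. Soc. 24 (2022), 137--165.

\bibitem{LNS}
A. Lytchak, K. Nagano, and S. Stadler,
\emph{$\CAT(0)$ $4$-manifolds are Euclidean},
Geom. Topol. 28 (2024).

\bibitem{M}
A. Mitsuishi,
\emph{The coincidence of the homologies of integral currents and of integral
singular chains, via cosheaves},
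Math. Z. 292 (2019).

\bibitem{Na}
A. Nabutovsky,
\emph{Linear bounds for constants in Gromov's systolic inequality and related
results},
Geom. Topol. 26 (2022); arXiv:1909.12225.

\bibitem{N2}
K. Nagano,
\emph{Volume pinching theorems for $\CAT(1)$ spaces},
Amer. J. Math. 144 (2022), 267--285.

\bibitem{N3}
K. Nagano,
\emph{Asymptotic topological regularity of $\CAT(0)$ spaces},
Ann. Global Anal. Geom. 61 (2022); arXiv:2104.01330.

\bibitem{N4}
K. Nagano,
\emph{Wall singularity of spaces with an upper curvature bound},
arXiv:2601.22673.

\bibitem{P}
P. Papasoglu,
\emph{Uryson width and volume},
Geom. Funct. Anal. 30 (2020), 574--587.

\bibitem{SS}
L. Siebenmann and D. Sullivan,
\emph{On complexes that are Lipschitz manifolds},
in: Geometric Topology, Academic Press, 1979, 503--525.

\bibitem{S}
J. R. Stallings,
\emph{On torsion-free groups with infinitely many ends},
Ann. of Math. 88 (1968), 312--334.

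\bibitem{W}
S. Wenger,
\emph{Isoperimetric inequalities of Euclidean type in metric spaces},
Geom. Funct. Anal. 15 (2005), 534--554.

\end{thebibliography}

\end{document}
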